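\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\I}{{\rm I}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\underline}

\begin{document}
\title[Co-existence of branching populations]
{Co-existence of branching populations in random environment: sharp conditions and the asynchronous case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical branching processes with arbitrary offspring laws which share a random environment, and we find the asymptotics of the probability that all of them are alive at time $n$. For any number of populations with a non-singular covariance matrix this probability equals $(A+o(1))n^{-\theta}$. For two populations with correlation $-1$ it equals $(A+o(1))n^{b}\exp\{-cn^{1/3}\}$, where $c$ is explicit, $b=1/2$ for equal variances and $b=-1/6$ otherwise. This answers a question of Elizarov and Wachtel. In both regimes we give a necessary and sufficient condition on the offspring laws for $A$ to be positive.
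\end{abstract}

\maketitle

\section{Introduction, main results and discussion}
We consider $d\ge1$ branching populations which interact only through a common environment. Let $\Q=(Q_1,\ldots,Q_d)$ be a random vector of probability measures on $\N_0$, and let the environment $\mathbf\Pi=\{\Q(n)\}_{n\ge1}$ consist of independent copies of $\Q$. Given $\mathbf\Pi$, all particles reproduce independently. A particle in generation $n-1$ of population $i$ has offspring law $Q_i(n)$. We write $Z_i(n)$ for the population sizes and $\P_z$ for the law of the process with $Z(0)=z\in\N^d$. Our object is the co-existence event
$$
E(n)=\{Z_1(n)>0,\ldots,Z_d(n)>0\}.
$$

Let $\xi_i$ have conditional law $Q_i$ given $\Q$, with generating function $f_i$ and mean $m_i\in(0,\infty)$. Throughout the paper
$$
\E\log m_i=0,\qquad \sigma_i^2:=\E\log^2m_i\in(0,\infty).
$$
Put $X_i=\sigma_i^{-1}\log m_i$ and let $\Sigma$ be the covariance matrix of $X=(X_1,\ldots,X_d)$. For $d=2$ we set $\varrho=\E[X_1X_2]$. The copies $X(n)$ generated by $\Q(n)$ are the increments of the associated random walk $S(n)$.

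For one population the survival probability is typically of order $n^{-1/2}$, see Kozlov~\cite{Ko}, Geiger and Kersting~\cite{GK} and Afanasyev et al.~\cite{AGKV}. Elizarov and Wachtel~\cite{EW} considered two populations with geometric offspring laws, $\sigma_1=\sigma_2=1$ and $|\varrho|<1$. They proved that
\begin{equation}\label{eq:known}
\P_z(E(n))\sim A(z)n^{-p/2},\qquad p=\frac{\pi}{\arccos(-\varrho)},
\end{equation}
provided that
\begin{equation}\label{eq:mom}
\E|X|^p<\infty\quad\text{and}\quad\E|X|^2\log(1+|X|)<\infty.
\end{equation}
Arapov~\cite{Ar} obtained \eqref{eq:known} for non-geometric laws when $\varrho\in(0,1)$ and the variables $\eta_i=f_i''(1)/m_i^2$ have a finite moment of some positive order.

Our first result identifies all offspring laws for which \eqref{eq:known} holds, and it allows any number of populations. Let $K=(0,\infty)^d$, let $\Sigma$ be non-singular, and let $B$ be a Brownian motion with covariance $\Sigma$ and generator $\mathcal L$. By Ba\~nuelos and Smits~\cite{BS}, there is $p\ge1$ such that the limit
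\begin{equation}\label{eq:u}
u(y)=\lim_{t\to\infty}t^{p/2}\,\P(y+B(s)\in K\text{ for all }s\le t)
\end{equation}
exists and is positive on $K$. The function $u$ is continuous on $\R^d$, vanishes outside $K$, is homogeneous of degree $p$ and solves $\mathcal Lu=0$ in $K$. For $d=1$ one has $p=1$, and for $d=2$ the value of $p$ is given in \eqref{eq:known}. Define
$$
J_i=\int_0^1\log\left(\frac{m_i(1-s)}{1-f_i(s)}\right)\frac{ds}{1-s}\in[0,\infty].
$$

\begin{theorem}\label{thm:1}
Assume that $\Sigma$ is non-singular and that \eqref{eq:mom} holds. Then, for every $z\in\N^d$, the limit
$$
A(z)=\lim_{n\to\infty}n^{p/2}\P_z(E(n))
$$
exists and is finite. It is positive if and only if
\begin{equation}\label{eq:J}
\E J_i<\infty\quad\text{for all }i.
\end{equation}
The same statements hold, with $p=1$, when $d=2$ and $\varrho=1$.
\end{theorem}

The classical inequality $(1-f_i(s))^{-1}\le(m_i(1-s))^{-1}+\eta_i$, see \cite{GK}, gives $J_i\le C+C\log^2(1+m_i\eta_i)$. So $\E\log^2(1+\eta_i)<\infty$ suffices for \eqref{eq:J}, and Theorem~\ref{thm:1} contains the asymptotics of \cite{EW} and \cite{Ar}. Condition \eqref{eq:J} also admits offspring laws with infinite variance.

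For two populations it remains to consider the asynchronous case $\varrho=-1$. It is remarked in \cite{EW} that $-\log\P_z(E(n))$ is then of order $n^{1/3}$, and the exact asymptotics are left there as an open problem. Our second result solves it.

\begin{theorem}\label{thm:2}
Assume that $d=2$, $\varrho=-1$, $\sigma_1\ge\sigma_2$ and $\E|X|^3<\infty$. Set
$$
r_n=\exp\Big\{-\frac32(\pi^2\sigma_2^2n)^{1/3}\Big\}\times
\begin{cases}n^{1/2},&\sigma_1=\sigma_2,\\ n^{-1/6},&\sigma_1>\sigma_2.\end{cases}
$$
Then, for every $z\in\N^2$, the limit $A(z)=\lim_{n\to\infty}\P_z(E(n))/r_n$ exists and is finite. It is positive if and only if
\begin{equation}\label{eq:cubic}
\E\Big[\frac{\xi_i}{m_i}\log^3(1+\xi_i)\Big]<\infty,\qquad i=1,2.
\end{equation}
If $\sigma_1=\sigma_2$, then $A(z)=z_1z_2A(1,1)$.
\end{theorem}

Geometric laws satisfy \eqref{eq:cubic} whenever $\E|X|^3<\infty$. Under this assumption, the model of \cite{EW} with $\varrho=-1$ therefore obeys
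$$
\P_z(E(n))\sim Az_1z_2\sqrt n\,\exp\Big\{-\frac32(\pi^2n)^{1/3}\Big\},\qquad A>0.
$$
The moment assumption cannot be weakened.

\begin{proposition}\label{prop:third}
Let $d=2$, $\varrho=-1$ and $\sigma_1=\sigma_2=1$, and let all offspring laws be geometric on $\N_0$. If $X_1$ is symmetric and $\E|X_1|^3=\infty$, then $\P_z(E(n))/r_n\to\infty$.
\end{proposition}

Conditions \eqref{eq:J} and \eqref{eq:cubic} are different. Suppose that $\xi_i$ is an independent variable $\xi'$ with a fixed law, multiplied by a Bernoulli variable whose parameter depends on the environment. Then \eqref{eq:J} is the Kesten--Stigum condition $\E\xi'\log(1+\xi')<\infty$, while \eqref{eq:cubic} reads $\E\xi'\log^3(1+\xi')<\infty$. We do not treat singular matrices $\Sigma$ for $d\ge3$.

The proofs of both theorems represent $\P_z(E(n))$ as the probability that a Markov chain stays in $K$. This chain is the associated walk with an extra push towards $\partial K$. It is a pathwise dual, in the sense of Siegmund~\cite{Si76}, of the chain of iterated generating functions of Smith and Wilkinson~\cite{SW}. Inverse generating functions were already used by Seneta~\cite{Se}.

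For Theorem~\ref{thm:1} we follow Denisov and Wachtel~\cite{DW15,DW24} in using $u$ as an almost harmonic function for the walk. The results of \cite{DW24} require $u(y)\ge c|y|^{p-1}{\rm dist}(y,\partial K)$, which fails already for $u(y)=y_1y_2y_3$. We therefore prove the estimates for the orthant directly.

For $\varrho=-1$ the walk is confined to a strip of width of order $n^{1/3}$. The problem then resembles that of a walk penalized by its range. Logarithmic asymptotics for that model are due to Donsker and Varadhan~\cite{DV}. Bouchot~\cite{Bo} derived exact asymptotics for the simple random walk, including a factor $\sqrt n$, from gambler's ruin formulas. Here we need general increments and a boundary which moves at every bottleneck. The key step is Proposition~\ref{prop:strip}, where the boundary effects are summarized by a matrix version of the overshoot correction familiar from Siegmund~\cite{Si79}.

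\section{The dual chain.}
We write $|y|=\max_i|y_i|$ and $\un y=\min_iy_i$. Inequalities between vectors are coordinatewise, and $y+s$ means $y+(s,\ldots,s)$ for a number $s$. Stopping times refer to the filtration of the environment. Constants $c,C>0$ may change from line to line. For $x\in K$ put
$$
W(k)=x+S(k),\qquad\tau_x=\inf\{k:W(k)\notin K\}.
$$

\subsection{A representation of the co-existence probability.}
Let $g_i(r)=1-f_i(1-r)$, and define $\ell_i$ by
$$
g_i(e^{-\sigma_iv})=e^{-\sigma_i(v+\ell_i(v)-X_i)},\qquad v\ge0.
$$
The function $g_i$ is concave and strictly increasing, with $g_i(0)=0$ and $g_i'(0)=m_i$. Hence $\ell_i$ is continuous, non-increasing and tends to zero, while $v+\ell_i(v)$ is strictly increasing. Moreover, $\ell_i(0)\ge X_i$ and $\int_0^\infty\ell_i=J_i/\sigma_i^2$. For $y\ge0$ set
$$
\Phi_i(y)=\inf\{v\ge0:v+\ell_i(v)\ge y+X_i\},\qquad\Delta_i(y)=\ell_i(\Phi_i(y)).
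$$
Then $\Delta_i$ is non-negative, non-increasing and tends to zero. We also have $\Phi_i(y)=(y+X_i-\Delta_i(y))^+$ and, for $v\ge0$,
\begin{equation}\label{eq:inv}
\Phi_i(y)>v\quad\Longleftrightarrow\quad g_i(e^{-\sigma_iv})>e^{-\sigma_iy}.
\end{equation}
Let $g_{i,k}$ and $\Delta_{i,k}$ be the functions generated by $\Q(k)$. The \emph{dual chain} starts at $Y(0)=x\in K$ and moves according to
$$
Y_i(k)=Y_i(k-1)+X_i(k)-\Delta_{i,k}(Y_i(k-1))
$$
until the time $T_x$ at which it leaves $K$. Note that $T_x$ is non-decreasing in $x$.

\begin{lemma}\label{lem:dual}
Let $w_z(x)=\prod_i\sigma_iz_ie^{-\sigma_ix_i}(1-e^{-\sigma_ix_i})^{z_i-1}$. Then
$$
\P_z(E(n))=\int_Kw_z(x)\P(T_x>n)\,dx.
$$
\end{lemma}
\begin{proof}
Put $q_i=g_{i,1}\circ\cdots\circ g_{i,n}(1)$. By \eqref{eq:inv} and induction on $n$, the event $\{T_x>n\}$ occurs if and only if $e^{-\sigma_ix_i}<q_i$ for all $i$. The integral of $w_z$ over these $x$ equals $\prod_i(1-(1-q_i)^{z_i})=\P_z(E(n)|\mathbf\Pi)$.
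\end{proof}

\begin{lemma}\label{lem:cond}
Fix $i$.
\begin{itemize}
\item[(a)] The quantities $\E J_i$, $\E\int_0^\infty\Delta_i(y)dy$ and $\E\int_0^\infty(y\wedge\Delta_i(y))dy$ are either all finite or all infinite.
\item[(b)] If $\E|X|^3<\infty$, then the expectation in \eqref{eq:cubic} is finite if and only if $\E\int_0^\infty y^2(1\wedge\Delta_i(y))dy<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit the index $i$.

(a) For $0<t<\ell(0)$ let $v(t)=\inf\{v:\ell(v)\le t\}$. Then $\Delta(y)>t$ if and only if $y<v(t)+t-X$, and this bound is non-negative. Integration in $t$ gives
$$
\int\Delta=\int\ell+\tfrac12\ell(0)^2-X\ell(0).
$$
Since $\ell(v)\ge\ell(0)-v$, we have $\ell(0)^2\le2\int\ell$. Thus $\int\ell-X^2/2\le\int\Delta\le3\int\ell+X^2/2$, which gives the first equivalence. Next, $\Delta(y)\le\ell(0)$, with equality for $y\le\ell(0)-X$. The second equivalence follows from the resulting bounds
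$$
\int\Delta\le\int(y\wedge\Delta(y))dy+\tfrac12\ell(0)^2,\qquad
\tfrac12\big((\ell(0)-|X|)^+\big)^2\le\int(y\wedge\Delta(y))dy.
$$

(b) We have $\Phi(y)\le(y+X)^+$. If $v=y+X-1>0$ and $\ell(v)<1$, then $\Phi(y)>v$. Consequently,
$$
1\wedge\ell(2y)\le1\wedge\Delta(y)\le1\wedge\ell(y/2),\qquad y\ge2|X|+2,
$$
and we may replace $\Delta$ by $\ell$ in the integral condition. Furthermore, with non-random comparison constants,
\begin{align*}
1\wedge\ell(v)\asymp1-e^{-\sigma\ell(v)}
&=\E\Big[\frac1m\sum_{0\le j<\xi}\big(1-(1-e^{-\sigma v})^j\big)\Big|\Q\Big]\\
&\asymp\E\Big[\frac\xi m\min\{1,(\xi-1)e^{-\sigma v}\}\Big|\Q\Big].
\end{align*}
Finally, $\int_0^\infty v^2\min\{1,(\xi-1)e^{-\sigma v}\}dv\asymp\log^3(1+\xi)$ for $\xi\ge2$.
\end{proof}

\subsection{Damped walks.}
A \emph{damped walk} is an adapted process $Y$ with $Y(0)=x\in K$ and $Y(k)\le Y(k-1)+X(k)$, considered up to its exit time $T$ from $K$. Clearly $Y\le W$ and $T\le\tau_x$. The dual chain and $W$ itself are examples.

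The classical one-dimensional estimate, see \cite{Ko}, applied to the smallest coordinate gives
\begin{equation}\label{eq:half}
\P(\tau_y>n)\le C(1+\un y)n^{-1/2},\qquad y\in K,\ n\ge1.
\end{equation}
For a function $a\ge0$ on $[0,\infty)$ we set
$$
\|a\|=\sup_{r\le1}a(r)+\sum_{j\ge1}4^j\sup_{2^{j-1}<r\le2^j}a(r).
$$
If $a$ is bounded and non-increasing, then $\|a\|<\infty$ is equivalent to $\int_0^\infty ra(r)dr<\infty$.

\begin{lemma}\label{lem:visits}
Let $Y$ be a damped walk and let $r\ge1$. The number of times $k<T$ with $\un Y(k)\le r$ is at least $tr^2$ with probability at most $Ce^{-ct}$. Moreover, for all $n\ge0$,
$$
\sum_{k\ge n}\E[a(\un Y(k));T>k]\le C\|a\|\,\P(T>n).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:half}, each such visit is followed by an exit within $\lceil Cr^2\rceil$ steps with conditional probability at least $1/2$. This proves the first claim. For the second, apply the first after time $n$ with $r=2^j$, $j\ge0$.
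\end{proof}

\section{Associated random walk in the positive orthant.}\label{sec:cone}
In this section $\Sigma$ is non-singular and \eqref{eq:mom} holds.

\subsection{Auxiliary estimates for the function $u$.}
By \eqref{eq:u}, the function $u$ is non-decreasing in every coordinate. Together with homogeneity this gives, for $y\in K$, $w\in\R^d$ and $s>0$,
\begin{equation}\label{eq:u1}
u(y+w)\le(1+|w|/\un y)^pu(y),\qquad u(y-s)\ge(1-ps/\un y)u(y).
\end{equation}
We shall also use the bound
\begin{equation}\label{eq:u2}
u(y)\le C(\un y/s)\,u(y+s).
\end{equation}
To prove it, let $y_i=\un y$. The exit time of $y_i+B_i$ from $(0,y_i+s)$ has mean $y_is$. By Doob's inequality, $|B|$ reaches $s$ before $y+B$ leaves $K$ with probability at most $Cy_i/s$. Optional stopping of $u(y+B)$ now gives \eqref{eq:u2}.

Let $\chi(t)=t^3$ for $t\le1$ and $\chi(t)=t^{p\vee2}$ for $t>1$. Put
$$
a_0(r)=\E\chi\big(|X|/(r\vee1)\big).
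$$
This function is non-increasing. Summing separately over $2^j\ge|X|$ and $2^j<|X|$, we see from \eqref{eq:mom} that $\|a_0\|<\infty$.

\begin{lemma}\label{lem:taylor}
Suppose that $F\in C^3(K)$ vanishes outside $K$ and satisfies $|\nabla^jF(y)|\le C_0u(y)\un y^{-j}$ in $K$ for $0\le j\le3$. Then
$$
|\E F(y+X)-F(y)-\mathcal LF(y)|\le CC_0u(y)a_0(\un y),\qquad\un y\ge1.
$$
\end{lemma}
\begin{proof}
The Taylor polynomial of order two at $y$, evaluated at $y+X$, has mean $F(y)+\mathcal LF(y)$. Put $t=|X|/\un y$. For $t\le1/2$ the remainder is at most $CC_0u(y)t^3$. For $t>1/2$ both $F(y+X)$ and the polynomial are bounded by $CC_0u(y)t^{p\vee2}$. In both cases we used \eqref{eq:u1}.
\end{proof}

The lemma applies to $F=u$, by the interior derivative estimates for positive harmonic functions.

\subsection{Time spent near the boundary.}
\begin{proposition}\label{prop:green}
There is $R\ge1$ such that $h(y)=u(y+R)\I\{y\in K\}$ has the following properties. For every damped walk $Y$, every stopping time $\nu$ and every $r\ge1$,
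\begin{gather}
\E[h(Y(\nu));\nu<T]\le2h(x),\label{eq:G1}\\
\sum_{k\ge0}\E[h(Y(k));\un Y(k)\le r,T>k]\le Cr^2\min\{1,r/\un x\}h(x).\label{eq:G2}
\end{gather}
\end{proposition}
\begin{proof}
Until $R$ is chosen, all constants are independent of $R$ and $n$. We show by induction on $n$ that
\begin{equation}\label{eq:Hn}
\E[u(Y(\nu)+s);\nu\le n,\nu<T]\le2u(x+s)
\end{equation}
for all $s\ge R$ and all $x$, $Y$, $\nu$. This is trivial for $n=0$. Assume that it holds for some $n$.

Let $r\ge R$, $l=\lceil\lambda r^2\rceil$ and $s\ge\sqrt l$. The variables $|S(k)/\sqrt k|^p$ are uniformly integrable, by the convergence of moments in the central limit theorem~\cite{vB}. Hence \eqref{eq:u1} gives $\E u(y+s+S(k))\le Cu(y+s)$ for $y\in K$ and $k\le l$. Using also \eqref{eq:half}, we can fix $\lambda\ge1$ so large that
$$
\E[u(y+s+S(l));\tau_y>l]\le\tfrac14u(y+s)\quad\text{whenever }\un y\le r.
$$
Let $\nu_1$ be the first time at which $\un Y\le r$, and let $\nu_{j+1}$ be the first such time not smaller than $\nu_j+l$. By the last display and \eqref{eq:Hn}, the numbers
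$$
b_j=\E[u(Y(\nu_j)+s);\nu_j\le n,\nu_j<T]
$$
satisfy $b_1\le2u(x+s)$ and $b_{j+1}\le b_j/2$. Every visit to $\{\un y\le r\}$ falls into one of the intervals $[\nu_j,\nu_j+l)$. Therefore,
\begin{equation}\label{eq:star}
\sum_{k\le n}\E[u(Y(k)+s);\un Y(k)\le r,T>k]\le Cl\sum_jb_j\le Cr^2u(x+s).
\end{equation}
Taking $s=\sqrt l$ and using \eqref{eq:u1}, we obtain
\begin{equation}\label{eq:star2}
\sum_{k\le n}\E[h(Y(k));\un Y(k)\le r,T>k]\le Cr^2h(x)
\end{equation}
under the restriction $R\le r\le2(R+\un x)$.

To remove the upper restriction, put $\rho_j=2^jR$. Let $\zeta_0=0$ and, for $j\ge1$, let $\zeta_j$ be the first time at which $\un Y>\rho_{j-1}$. Suppose that $\un Y(k)\le\rho_N$, and let $j\le N$ be maximal with $\zeta_j\le k$. Then $\un Y(k)\le\rho_j$. We may apply \eqref{eq:star2} with $r=\rho_j$ after time $\zeta_j$, and then \eqref{eq:Hn} at time $\zeta_j$. For $r=\rho_N$ this bounds the sum in \eqref{eq:star2} by $C\sum_{j\le N}\rho_j^2h(x)$. Thus \eqref{eq:star2} holds for all $r\ge R$.

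By monotonicity and a shift of $x$, it suffices to prove \eqref{eq:Hn} with $n+1$ in place of $n$ for $Y=W$ and $s=R$. By optional stopping, Lemma~\ref{lem:taylor} and \eqref{eq:star2}, its left hand side is at most
$$
h(x)+C\sum_{k\le n}\E[h(W(k))a_0(R+\un W(k));\tau_x>k]
\le h(x)\Big(1+C\sum_{j\ge0}\rho_j^2a_0(\rho_j/2)\Big).
$$
The last sum is at most $C\int_{R/4}^\infty ra_0(r)dr$. Choosing $R$ large completes the induction. Letting $n\to\infty$, we obtain \eqref{eq:G1} and the bound $Cr^2h(x)$ in \eqref{eq:G2}.

For the remaining factor we may assume that $r\ge R$ and $\un x\ge\sqrt l$. Take $s=R+\un x$ in \eqref{eq:star}. Then $u(x+s)\le2^ph(x)$, and \eqref{eq:u2} gives $h(y)\le C(r/\un x)u(y+s)$ for $\un y\le r$.
\end{proof}

From now on $R$ is fixed. If $\|a\|<\infty$, then \eqref{eq:G2} and dominated convergence yield
\begin{equation}\label{eq:G3}
\sum_{k\ge0}\E[h(Y(k))a(\un Y(k));T>k]\le\eps_a(\un x)h(x),
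\end{equation}
where $\eps_a$ is bounded and tends to zero at infinity. The difference $u(y+R+X)-h(y+X)$ vanishes unless $|X|\ge\un y$. So Lemma~\ref{lem:taylor} and \eqref{eq:u1} imply
\begin{equation}\label{eq:herr}
|\E h(y+X)-h(y)|\le Ch(y)a_0(\un y),\qquad y\in K.
\end{equation}

\subsection{Tails of stopping times.}
\begin{lemma}\label{lem:upper}
For all $x\in K$ and $n\ge1$ we have $\P(\tau_x>n)\le Ch(x)n^{-p/2}$.
\end{lemma}
\begin{proof}
Let $\rho_j=2^{-j}\sqrt n$, and let $\nu_j$ be the first time at which $1+\un W\ge\rho_j$. Since $h(y)\ge c(1+\un y)^p$ on $K$, inequality \eqref{eq:G1} gives $\P(\nu_j<\tau_x)\le Ch(x)\rho_j^{-p}$.

On $\{\tau_x>n\}$ let $j\ge0$ be minimal with $\nu_j\le2^{-j}n$. It exists because $\nu_j=0$ when $\rho_j\le1$. If $j\ge1$, then $2\rho_j>1$, and from time $\nu_j$ on the walk makes at least $2^j\rho_j^2$ visits to $\{\un y\le2\rho_j\}$. By Lemma~\ref{lem:visits},
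$$
\P(\tau_x>n)\le Ch(x)n^{-p/2}\sum_{j\ge0}2^{jp}e^{-c2^j}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:tight}
Let $K_\eps=[\eps,1/\eps]^d$. For every $x\in K$,
$$
\lim_{\eps\to0}\limsup_{n\to\infty}\E[h(W(n));W(n)\notin\sqrt nK_\eps,\tau_x>n]=0.
$$
\end{lemma}
\begin{proof}
Let $N(y)=(y^\top\Sigma^{-1}y)^{1/2}$. Take a smooth non-decreasing function $\psi$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put $F_t(y)=u(y)\psi(N(y)/t)$. These functions satisfy the assumptions of Lemma~\ref{lem:taylor} uniformly in $t$. The identities $\Sigma\nabla N=y/N$ and $y\cdot\nabla u=pu$ give $|\mathcal LF_t|\le Cu/t^2$. The error $e_t(y)=\E F_t(y+X)-F_t(y)-\mathcal LF_t(y)$ tends to zero pointwise as $t\to\infty$. By \eqref{eq:G1},
\begin{align*}
&\E[F_t(W(n)+R);\tau_x>n]\\
&\qquad\le F_t(x+R)+\frac{Cn}{t^2}h(x)+\sum_{k\ge0}\E[|e_t(W(k)+R)|;\tau_x>k].
\end{align*}
The series tends to zero as $t\to\infty$, by Lemma~\ref{lem:taylor}, \eqref{eq:G3} and dominated convergence. Take $t=M\sqrt n$. In the limit, the region $N(W(n)+R)\ge2M\sqrt n$ then contributes at most $Ch(x)/M^2$.

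Fix $M$. Outside this region, and for small $\eps$, the relation $W(n)\notin\sqrt nK_\eps$ implies $\un W(n)<\eps\sqrt n$. Then $n^{-p/2}h(W(n))$ is uniformly small, because $u$ is homogeneous, continuous and zero on $\partial K$. Lemma~\ref{lem:upper} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:limit}
For every stopping time $T\le\tau_x$ the following limits exist and are equal:
$$
\lim_{n\to\infty}n^{p/2}\P(T>n)=\lim_{n\to\infty}\E[h(W(n));T>n].
$$
\end{lemma}
\begin{proof}
Put $v_n=\E[h(W(n));T>n]$. By \eqref{eq:herr} and \eqref{eq:G3}, there are $\eps_k\to0$ such that $\E[h(W(n));T>k,\tau_x>n]\le v_k+\eps_k$ for all $n\ge k$. In other words,
\begin{equation}\label{eq:cauchy}
0\le\E[h(W(n));k<T\le n<\tau_x]\le v_k-v_n+\eps_k.
\end{equation}
In particular, $v_n$ has a finite limit $U$.

Fix $b\ge1$, and let $k=\lfloor\delta n\rfloor$ with $0<\delta<1/2$. By Lemma~\ref{lem:upper}, the ratio
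$$
(bn)^{p/2}\P(\tau_y>bn-k)/h(y)
$$
is bounded. By Donsker's theorem and \eqref{eq:u}, it tends to $1$ uniformly in $y\in\sqrt kK_\eps$ as first $n\to\infty$ and then $\delta\to0$. (The convergence in \eqref{eq:u} is locally uniform by monotonicity.) The Markov property at time $k$ and Lemma~\ref{lem:tight} give
$$
\lim_{\delta\to0}\limsup_{n\to\infty}\big|(bn)^{p/2}\P(T>k,\tau_x>bn)-U\big|=0.
$$
With $b=1$ this shows that $\limsup n^{p/2}\P(T>n)\le U$.

For the lower bound we take $b>1$, as in \cite{AGKV,EW}. By Lemma~\ref{lem:upper} and \eqref{eq:cauchy}, we have $\P(k<T\le n,\tau_x>bn)=o(n^{-p/2})$. Hence $\liminf n^{p/2}\P(T>n)\ge b^{-p/2}U$. Now let $b\downarrow1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}.}
Let $\Sigma$ be non-singular and let $Y$ be the dual chain. By Lemma~\ref{lem:limit}, the limit $U(x)=\lim n^{p/2}\P(T_x>n)$ exists. Lemmas~\ref{lem:dual} and \ref{lem:upper} and dominated convergence give
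$$
A(z)=\int_Kw_z(x)U(x)dx<\infty.
$$
To decide whether $U$ vanishes, put $\Delta(y)=(\Delta_i(y_i))_{i\le d}$ and
$$
\lambda(y)=\E[h(y+X)-h(y+X-\Delta(y))]\ge0.
$$
Telescoping and using \eqref{eq:herr} and \eqref{eq:G3}, we obtain, for all $n$,
\begin{equation}\label{eq:balance}
\Big|\E[h(Y(n));T_x>n]+\sum_{k<n}\E[\lambda(Y(k));T_x>k]-h(x)\Big|\le C\eps_{a_0}(\un x)h(x).
\end{equation}

\emph{Sufficiency of \eqref{eq:J}.} Let $r=\un y\ge1$. If $|X|\le r/2$, then \eqref{eq:u1} gives
$$
h(y+X)-h(y+X-\Delta(y))\le Ch(y)r^{-1}\sum_i\Delta_i(r).
$$
(The bound is trivial when the sum is at least $r/2$.) The event $|X|>r/2$ contributes at most $Ch(y)a_0(r)$ to $\lambda(y)$. For $\un y<1$ we simply use $\lambda(y)\le Ch(y)$. Thus $\lambda(y)\le Ch(y)a_1(\un y)$ on $K$, where
$$
a_1(r)=a_0(r)+\frac1{r\vee1}\sum_i\E\Delta_i(r\vee1).
$$
Under \eqref{eq:J}, Lemma~\ref{lem:cond}(a) shows that $\|a_1\|<\infty$. Since $Y\le W$, Lemma~\ref{lem:limit}, \eqref{eq:G3} and \eqref{eq:balance} yield
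\begin{equation}\label{eq:Uh}
U(x)\ge(1-o(1))h(x)\quad\text{as }\un x\to\infty.
\end{equation}
Therefore $A(z)>0$.

\emph{Necessity of \eqref{eq:J}.} Suppose that $U(x)>0$ for some $x$. By Lemma~\ref{lem:upper},
$$
\P(T_x>2k)\le Ck^{-p/2}\E[h(Y(k));T_x>k],
$$
so the last expectation is bounded away from zero. By Lemma~\ref{lem:tight}, the event $|W(k)|>M\sqrt k$ contributes little to it when $M$ is large. On the complement, the event $\un Y(k)<\eps\sqrt k$ contributes little when $\eps$ is small, as at the end of the proof of that lemma. Hence there is $\eps>0$ such that
\begin{equation}\label{eq:bulk}
\E[h(Y(k));Y(k)\in\sqrt kK_\eps,T_x>k]\ge c\quad\text{for all large }k.
\end{equation}

Fix $i$. The derivative $\partial_iu$ is non-negative, harmonic and not identically zero, so it is positive in $K$. Put $t_k=\sqrt k/\eps$. By homogeneity, for large $k$ and $y\in\sqrt kK_\eps$,
$$
\lambda(y)\ge ch(y)k^{-1/2}\,\E\big[t_k\wedge\Delta_i(t_k);|X|\le\eps\sqrt k/2\big].
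$$
The sum in \eqref{eq:balance} is bounded in $n$, and $\sum_k\P(|X|>\eps\sqrt k/2)<\infty$. Together with \eqref{eq:bulk} this implies $\sum_kk^{-1/2}\E[t_k\wedge\Delta_i(t_k)]<\infty$. Since $t_{k+1}-t_k\asymp k^{-1/2}$, Lemma~\ref{lem:cond}(a) gives $\E J_i<\infty$.

\emph{The case $\varrho=1$.} Here $X_1=X_2$, and we use Section~\ref{sec:cone} for the one-dimensional walk $S_1$. We have $T_x=T^{(1)}_{x_1}\wedge T^{(2)}_{x_2}\le\tau_{\un x}$, where $T^{(i)}$ is the exit time of the dual chain of population $i$ alone. So $U(x)$ and $A(z)$ exist as before. If $\E J_i=\infty$, then the case $d=1$ shows that $U\equiv0$. Assume now \eqref{eq:J}. For $s>0$,
$$
\P(T_{(s,s)}>n)\ge\P(T_s^{(1)}>n)+\P(T_s^{(2)}>n)-\P(\tau_s>n).
$$
By \eqref{eq:G3} and \eqref{eq:herr}, $\lim_n\sqrt n\,\P(\tau_s>n)\sim h(s)$ as $s\to\infty$. Combining this with \eqref{eq:Uh}, we get $U(s,s)>0$ for large $s$. Since $U$ is monotone, $A(z)>0$. \qed

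\section{Associated random walk in a strip.}\label{sec:strip}
In this section $d=2$, $X_2=-X_1$ and $\E|X|^3<\infty$. For $x\in K$ put
$$
L=x_1+x_2,\qquad\omega=\frac\pi L,\qquad\kappa=\frac{1+\un x}L,\qquad\gamma_n(x)=\kappa e^{-\omega^2n/2}.
$$
The walk $W$ moves on the line $y_1+y_2=L$, and $\tau_x$ is the exit time of $W_1$ from $(0,L)$. We always take $L$ large and $n\le\beta L^3$, where $\beta$ is fixed. Constants may depend on $\beta$.

\subsection{Upper bounds.}
On the line $y_1+y_2=L$ define $\phi(y)=\sin\omega y_1=\sin\omega y_2$. Expanding the characteristic function of $X_1$ gives, uniformly in $y$,
\begin{equation}\label{eq:sine}
\E\phi(y+X)=e^{-\omega^2/2}\phi(y)-\tfrac16\omega^3\E[X_1^3]\cos\omega y_1+o(\omega^3).
\end{equation}
For $G\in C[0,1]$ put $\langle G\rangle=2\int_0^1G(v)\sin\pi v\,dv$. Donsker's theorem and the eigenfunction expansion of Brownian motion killed outside $(0,1)$ imply that, with $l=\lceil\lambda L^2\rceil$,
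\begin{equation}\label{eq:mix}
\lim_{\lambda\to\infty}\limsup_{L\to\infty}\sup_{x\in K:\,x_1+x_2=L}
\Big|e^{\omega^2l/2}\E[G(W_1(l)/L);\tau_x>l]-\langle G\rangle\phi(x)\Big|=0.
\end{equation}

\begin{lemma}\label{lem:strip}
We have $\P(\tau_x>n)\le Ce^{-\omega^2n/2}$. If $n\ge L^2$, then $\P(\tau_x>n)\le C\gamma_n(x)$.
\end{lemma}
\begin{proof}
Let $\mathcal PF(y)=e^{\omega^2l/2}\E[F(y+S(l));\tau_y>l]$. By \eqref{eq:mix} we can fix $\lambda$ so that $\mathcal P1\le2\phi+1/2$ for all large $L$. For $y\in K$,
$$
\phi(y+X)\I\{y+X\in K\}\le\phi(y+X)+\omega(|X|-\un y)^+.
$$
The function $a(r)=\E(|X|-r)^+$ satisfies $\|a\|<\infty$. Telescoping with the help of \eqref{eq:sine} and Lemma~\ref{lem:visits}, we get $\mathcal P\phi\le\phi+\delta/2$ with $\delta=C/L$. Consequently,
$$
\mathcal P(\phi+\delta)\le(1+2\delta)(\phi+\delta),
$$
and $\mathcal P^j\phi$ is bounded for $j=O(L)$. The same is true of $\mathcal P^j1$, because $\mathcal P^{j+1}1\le2\mathcal P^j\phi+\frac12\mathcal P^j1$. This proves the first claim. The second follows by applying \eqref{eq:half} to the first $\lfloor L^2\rfloor$ steps.
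\end{proof}

\begin{lemma}\label{lem:occ}
Let $b(r)\in[0,1]$ be a function of $r\ge0$ and $\Q$, and let $b_k$ be its copy generated by $\Q(k)$. Put $\bar b(r)=\E[(1+r+|X|)b(r)]$. For every damped walk $Y$ and $n\ge3L^2$,
$$
\E\Big[\sum_{k=1}^nb_k(\un Y(k-1));T>n\Big]\le C\|\bar b\|\gamma_n(x).
$$
\end{lemma}
\begin{proof}
Let $c_k=1/L$ if $n-k\ge L^2$, and $c_k=1$ otherwise. We have $Y_1(k)+Y_2(k)\le L$ and $\un Y(k)\le\un Y(k-1)+|X(k)|$. Increase the larger coordinate of $Y(k)$ until the sum equals $L$, and apply Lemma~\ref{lem:strip} after time $k$. This bounds the $k$-th term by
$$
Cc_ke^{-\omega^2(n-k)/2}\,\E[\bar b(\un Y(k-1));T>k-1].
$$
Split the sum into $O(L)$ blocks of length $\lceil L^2\rceil$, and apply Lemmas~\ref{lem:visits} and \ref{lem:strip} at the beginning of each block. The first block and the last three contribute at most $C\|\bar b\|\gamma_n(x)$. Every other block contributes at most $C\|\bar b\|\gamma_n(x)/L$.
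\end{proof}

\subsection{Boundary rules.}
We shall approximate the dual chain by walks whose boundaries have finitely many states. A \emph{boundary rule} consists of a number $H>0$, a finite set $\D\subset[0,H]$ containing $0$, and two recursions
$$
D_i(k)=\Lambda_i\big(W_i(k-1),D_i(k-1),\Q(k)\big)\in\D\cup\{\dagger\},\qquad i=1,2,
$$
in which $\dagger$ is absorbing. Here $\Q(k)$ may carry an additional independent uniform variable. For $v>0$ and $a\in\D$, the measurable maps $\Lambda_i(v,a,\Q)$ must satisfy:
\begin{itemize}
\item[(R1)] $\Lambda_i=\dagger$ if $v+X_i\le0$;
\item[(R2)] for $v>H$ one has $\Lambda_i=a$ if $v+X_i>a$, and $\Lambda_i=\dagger$ otherwise;
\item[(R3)] $v\mapsto\Lambda_i(v,a,\Q)$ has finitely many discontinuities.
\end{itemize}
Let $\vartheta_i$ be the absorption time of $D_i$. For $D(0)=(0,0)$ put $T'_x=\vartheta_1\wedge\vartheta_2$, so that $T_x'\le\tau_x$. Functions of the states are set to zero whenever an argument equals $\dagger$. For $F:\D\to\R$ define
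\begin{gather*}
\Xi_i=\sum_{k=1}^{\vartheta_i}W_i(k)\big(F(D_i(k))-F(D_i(k-1))\big),\\
\A_i^vF(a)=\E[\Xi_i\,|\,W_i(0)=v,D_i(0)=a].
\end{gather*}
If $X_1$ is arithmetic, let $\alpha$ be the largest number with $\P(X_1\in\alpha\Z)=1$. Otherwise put $\alpha=1$.

The state $D_i$ can change at time $k$ only if $W_i(k-1)\wedge W_i(k)\le H$. So the sum of $|W_i(k)|$ over all times of change is at most
$$
\Xi_i^*=\sum_k(H+|X(k)|)\,\I\{|X(k)|\ge W_i(k-1)-H\},
$$
where $k$ runs up to the exit time of $W_i$ from $(0,\infty)$.

\begin{lemma}\label{lem:A}
The variables $\Xi_i^*$ are uniformly integrable over all starting points $v>0$. For every $b\in\R$ the matrices $\A_i^v$ converge to a limit $\A_i$ as $v\to\infty$ along $b+\alpha\Z$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:visits} in dimension one. The terms with $|X(k)|>M$ have total mean at most $C\|a_M\|$, where
$$
a_M(r)=\E[H+|X|;\,|X|>M,\ |X|\ge r-H].
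$$
Since $\E|X|^3<\infty$, we have $\|a_M\|\to0$ as $M\to\infty$. The other terms sum to at most $H+M$ times the number of visits to $(0,H+M]$, and this number has a uniformly exponential tail. This proves the first claim. In particular, the undershoots of $W_i$ below any level smaller than $v$ are uniformly integrable.

Let $v>H$ and let $\zeta$ be the first time at which $W_i\le H$. By (R2), $\A_i^vF(a)=\E\Psi(W_i(\zeta))$, where
$$
\Psi(w)=-wF(a)\ \text{ for }w\le a,\qquad\Psi(w)=\A_i^wF(a)\ \text{ for }a<w\le H.
$$
Apply the renewal theorem~\cite[Chapter XI]{Fe} to the descending ladder heights. It shows that $W_i(\zeta)$ converges in law as $v\to\infty$ along $b+\alpha\Z$. In the arithmetic case the convergence takes place on a fixed lattice, and the claim follows.

In the non-arithmetic case the limit law has a density, so it suffices to show that $\Psi$ is continuous almost everywhere. For almost every environment, $\Xi_i$ involves a bounded number of steps as the starting point $w$ varies in $(0,H]$. By (R3) it is then continuous in $w$ outside a finite set. By Fubini's theorem, almost every $w$ is almost surely a continuity point. Uniform integrability gives the continuity of $\A_i^wF(a)$ at these points.
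\end{proof}

\subsection{Exact asymptotics.}
We let $\A_i$ and $\A_i^v$ act on the $i$-th argument of functions on $\D^2$. The limit $\A_i$ is taken along $x_i+\alpha\Z$. Put $\A=\A_1+\A_2$ and $F_t=e^{t\A}1$.

\begin{proposition}\label{prop:strip}
Fix a boundary rule. Let $n,L\to\infty$ in such a way that $\pi^2n/L^3\to t\in(0,\infty)$ and both coordinates of $x$ are fixed modulo $\alpha$.
\begin{itemize}
\item[(a)] If $x_1/L\to v\in(0,1)$, then
$$
e^{\omega^2n/2}\P(T'_x>n)\to\frac4\pi\sin(\pi v)F_t(0,0).
$$
\item[(b)] If $x_1$ is fixed, then
$$
Le^{\omega^2n/2}\P(T'_x>n)\to4\big(x_1F_t+\A_1^{x_1}F_t\big)(0,0).
$$
\end{itemize}
\end{proposition}
\begin{proof}
For $G\in C[0,1]$ and $F:\D^2\to\R$ put
$$
\mu_k(G,F)=e^{\omega^2k/2}\E[G(W_1(k)/L)F(D(k));T_x'>k].
$$
We write $\mu_k(F)$ when $G(v)=\sin\pi v$. By Lemma~\ref{lem:strip}, these quantities are $O(\kappa)$ for $L^2\le k\le n$.

\emph{Step 1: the position equilibrates.} We claim that, uniformly in $L^{5/2}\le k\le n$,
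\begin{equation}\label{eq:step1}
\mu_k(G,F)=\langle G\rangle\mu_k(F)+o(\kappa).
\end{equation}
Fix $\lambda$ and use the Markov property at time $k'=k-\lceil\lambda L^2\rceil$. Consider the event that the walk stays in the strip during $[k',k]$ and comes within distance $H$ of its boundary. By Donsker's theorem, its conditional probability tends to zero uniformly in $W(k')$. On all other surviving paths $D$ does not change. By \eqref{eq:mix}, the quantity $\kappa^{-1}|\mu_k(G,F)-\langle G\rangle\mu_{k'}(F)|$ therefore vanishes as first $L\to\infty$ and then $\lambda\to\infty$. Comparing with the case $G(v)=\sin\pi v$, where $\langle G\rangle=1$, we obtain \eqref{eq:step1}.

\emph{Step 2: the boundary term in one block.} Let $l=\lceil L^2\rceil$. Start the process from $W(0)=y$ and $D(0)=a\in\D^2$, where $y\in K$, $y_1+y_2=L$ and, in the arithmetic case, $y\equiv x$ modulo $\alpha$. Put
$$
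I_L(y,a)=\E\sum_{k=1}^le^{\omega^2k/2}\,\frac{\phi(W(k))}{\omega}\,\big(F(D(k))-F(D(k-1))\big).
$$
Since $|\phi(w)|\le\omega|w_i|$ for both $i$, the random sum and all its partial sums are bounded by $2\max|F|\,(\Xi_1^*+\Xi_2^*)$. So they are uniformly integrable, and $I_L$ is bounded. We claim that
\begin{equation}\label{eq:step2}
I_L(y,a)\to
\begin{cases}
\psi(v)\A_1F(a)+\psi(1-v)\A_2F(a)&\text{if }y_1/L\to v\in(0,1),\\
\A_1^{y_1}F(a)&\text{if $y_1$ is fixed.}
\end{cases}
\end{equation}
Here $\psi(v)=\E[e^{\pi^2\tau/2};\tau\le1,\text{ exit at }0]$, where $\tau$ is the exit time from $(0,1)$ of a standard Brownian motion started at $v$.

In the first case let $\zeta$ be the first time at which $\un W\le\sqrt L$, and let $i$ be the smaller coordinate at that time. By Donsker's theorem, $(\zeta/L^2,i)$ converges in law to the Brownian exit time and side. With probability tending to one, the following hold:
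\begin{itemize}
\item $W_i(\zeta)\ge\sqrt L/2$, because undershoots are tight;
\item after $\zeta$, the coordinate $W_i$ leaves $(0,\infty)$ within $L^{3/2}$ steps, by \eqref{eq:half};
\item it stays below $L/2$ during these steps, by Kolmogorov's inequality.
\end{itemize}
On this event only $D_i$ changes up to absorption. Let $\Xi_i$ be formed from $F$ with the other argument frozen. We have $|\omega^{-1}\sin\omega w-w|\le\omega^2|w|^3$, and $\Xi_i^*$ is tight. Hence the random sum differs from $e^{\omega^2\zeta/2}\I\{\zeta\le l\}\Xi_i$ by a term which tends to zero in probability, and therefore in mean. On $\{W_i(\zeta)\ge\sqrt L/2\}$, the conditional mean of $\Xi_i$ given the past at time $\zeta$ is $\A_i^{W_i(\zeta)}F(a)$. It tends to $\A_iF(a)$ by Lemma~\ref{lem:A}; in the non-arithmetic case the proof of that lemma gives convergence along all $v\to\infty$. This proves the first line of \eqref{eq:step2}. The second line follows in the same way with $\zeta=0$ and $i=1$.

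Brownian motion started with density $\frac\pi2\sin\pi v$ leaves $(0,1)$ at an exponential time of rate $\pi^2/2$, symmetrically through the two ends. Hence
\begin{equation}\label{eq:flux}
\langle\psi\rangle=\langle\psi(1-\cdot)\rangle=\frac4\pi\cdot\frac12\cdot\frac{\pi^2}2=\pi.
\end{equation}

\emph{Step 3: iteration.} Telescoping gives
\begin{align*}
\mu_{k+l}(F)-\mu_k(F)
&=\sum_{j=k}^{k+l-1}e^{\omega^2(j+1)/2}\E\Big[\big(\phi(W(j+1))-e^{-\omega^2/2}\phi(W(j))\big)F(D(j))\Big]\\
&\quad+\omega e^{\omega^2k/2}\E[I_L(W(k),D(k));T_x'>k].
\end{align*}
For $k=0$ the sum is $O(\omega^3\sum_{j<l}\P(\tau_x>j))=O(\kappa/L)$, by \eqref{eq:sine} and \eqref{eq:half}. Thus
\begin{equation}\label{eq:first}
\mu_l(F)=\phi(x)F(0,0)+\omega I_L(x,(0,0))+o(\kappa).
\end{equation}
For $k\ge l$ both terms are $O(\kappa/L)$, and the same is true for incomplete blocks.

Now let $k\ge L^{5/2}$. Since $\langle\cos(\pi\,\cdot)\rangle=0$, relations \eqref{eq:sine} and \eqref{eq:step1} show that the sum is $o(\kappa/L)$. In the other term, the convergence \eqref{eq:step2} is locally uniform in $v\in(0,1)$. By \eqref{eq:step1}, small neighbourhoods of $0$ and $1$ carry a mass which is small relative to $\kappa$. So \eqref{eq:step1} and \eqref{eq:flux} give, uniformly in $k$,
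$$
\mu_{k+l}(F)=\mu_k\Big(F+\frac{\pi^2}L\A F\Big)+o(\kappa/L).
$$
This is a linear recursion in a finite-dimensional space. There are $(t/\pi^2+o(1))L$ blocks, and the first $O(\sqrt L)$ of them after time $l$ change $\mu$ by $o(\kappa)$. Therefore $\mu_n(1)=\mu_l(F_t)+o(\kappa)$. Taking $G=1$ in \eqref{eq:step1}, we arrive at
$$
e^{\omega^2n/2}\P(T_x'>n)=\frac4\pi\mu_l(F_t)+o(\kappa).
$$
Both claims now follow from \eqref{eq:first} and \eqref{eq:step2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}.}
\subsection{Integration over the starting point.}
Put $\sigma=\sigma_2$ and $L_n=(\pi^2n/\sigma)^{1/3}$. Then $\sigma L_n=(\pi^2\sigma^2n)^{1/3}$ and
\begin{equation}\label{eq:saddle}
\sigma L+\frac{\omega^2n}2=\frac32\sigma L_n+\sigma\frac{(L-L_n)^2(2L+L_n)}{2L^2}.
\end{equation}
If $L\ge L_n/2$, then $n\le\sigma L^3$, and Section~\ref{sec:strip} applies with $\beta=\sigma$. If $L<L_n/2$, then monotonicity and Lemma~\ref{lem:strip} give $\P(\tau_x>n)\le Ce^{-2\sigma L_n}=o(r_n)$. The integral of $w_z$ over $\{L>2L_n\}$ is also $o(r_n)$. Define
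$$
\Omega_n=\{x\in K:L_n/2\le L\le2L_n\},\qquad
\mathcal I_n(g)=\frac1{r_n}\int_{\Omega_n}w_z(x)g(x)dx.
$$
By Lemma~\ref{lem:dual},
$$
p_n:=\P_z(E(n))/r_n=\mathcal I_n(\P(T_\cdot>n))+o(1).
$$
We call a sequence $x=x(n)$ \emph{typical} if $L\sim L_n$, if $x$ is fixed modulo $\alpha$, and if it falls under case (a) of Proposition~\ref{prop:strip} when $\sigma_1=\sigma_2$ and under case (b) when $\sigma_1>\sigma_2$.

\begin{lemma}\label{lem:laplace}
Suppose that $0\le g_n\le C\gamma_n$ on $\Omega_n$ and that $g_n/\gamma_n$ converges along every typical sequence. Then $\mathcal I_n(g_n)$ has a finite limit. This limit is positive if all limits of $g_n/\gamma_n$ are positive, and zero if all of them are zero. For $\sigma_1=\sigma_2$ it is proportional to $z_1z_2$.
\end{lemma}
\begin{proof}
Write $[y]=\alpha\lfloor y/\alpha\rfloor$. If $\sigma_1=\sigma_2$, substitute
$$
x_1=b_1+[vL_n],\qquad L=b_1+b_2+[L_n+s\sqrt{L_n}],
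$$
where $b\in[0,\alpha)^2$, $v>0$ and $s\in\R$. This map sends $\alpha^{-2}L_n^{3/2}db\,dv\,ds$ to Lebesgue measure. Fixed parameters with $v<1$ give a typical sequence, and for $v>1$ the point $x$ eventually lies outside $K$. By \eqref{eq:saddle}, for $v<1$,
$$
e^{3\sigma L_n/2}w_z(x)\gamma_n(x)\to\sigma^2z_1z_2\min\{v,1-v\}e^{-3\sigma s^2/2}.
$$
On $\Omega_n$ the left hand side is at most $Ce^{-c|s|}\I\{v\le3\}$. Since $L_n^{3/2}$ is a multiple of $n^{1/2}$, dominated convergence proves the claim.

If $\sigma_1>\sigma_2$, keep $x_1$ and substitute $x_2=b_2+[L_n+s\sqrt{L_n}-x_1]$. The measure is now $\alpha^{-1}L_n^{1/2}dx_1\,db_2\,ds$. The function $L_ne^{3\sigma L_n/2}w_z\gamma_n$ has a positive pointwise limit, and on $\Omega_n$ it is at most $C(1+x_1)e^{-(\sigma_1-\sigma_2)x_1-c|s|}$. It remains to note that $L_n^{-1/2}$ is a multiple of $n^{-1/6}$.
\end{proof}

\subsection{Existence and positivity of the limit under \eqref{eq:cubic}.}
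For $N\in\N$ and $i=1,2$ consider the six non-increasing functions
\begin{equation}\label{eq:six}
1\wedge\frac{\Delta_i(r)}N,\qquad1\wedge\Delta_i(r\vee N),\qquad\frac1N\wedge\Delta_i(r).
\end{equation}
They are bounded by $1\wedge\Delta_i$ and tend to zero pointwise as $N\to\infty$. For non-increasing $b$,
$$
\|\bar b\|\le\E\Big[(2+|X|)b(0)+\sum_{j\ge1}4^j(1+2^j+|X|)b(2^{j-1})\Big].
$$
For $b=1\wedge\Delta_i$ the right hand side is finite. Indeed, the terms with $2^j\le|X|$ are controlled by $\E|X|^3$, and the others by Lemma~\ref{lem:cond}(b). So the sum $\delta_N$ of the norms $\|\bar b\|$ over the functions \eqref{eq:six} tends to zero.

Define a boundary rule with $H=2N$ and $\D=N^{-1}\Z\cap[0,N]$ as follows. Put
$$
a'=\min\Big\{N,\ a+\frac{\lfloor N\Delta_i((v-a)^+)\rfloor}N\,\I\{v\le2N\}\Big\},
$$
and let $\Lambda_i=a'$ if $v+X_i>a'$, and $\Lambda_i=\dagger$ otherwise. Conditions (R1) and (R2) are clear. Condition (R3) holds because $a'$ is non-increasing in $v$. By Lemma~\ref{lem:strip}, Proposition~\ref{prop:strip} and Lemma~\ref{lem:laplace}, the sequence $\mathcal I_n(\P(T'_\cdot>n))$ has a finite limit $A_N(z)$.

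The process $Y'=W-D$, with the value $a'$ used at the last step, is a damped walk with exit time $T_x'$. It satisfies
$$
Y_i'(k)=Y_i'(k-1)+X_i(k)-\Delta_{i,k}(Y_i'(k-1))+e_{i,k},\qquad e_{i,k}\ge0.
$$
Since $y-\Delta_{i,k}(y)$ is increasing, induction gives $T_x\le T_x'$. Conversely, fix $\eps\in(0,1)$, and suppose that $T_x'>n$ and $\sum_{k\le n}e_{i,k}\le\eps$ for both $i$. By induction, the dual chain started at $x+\eps$ then satisfies
$$
Y_i(k)\ge Y_i'(k)+\eps-\sum_{j\le k}e_{i,j},\qquad k\le n,
$$
so that $T_{x+\eps}>n$.

The required bound on the errors holds if $\sum_{k\le n}b_k(\un{Y'}(k-1))<\eps/2$ for all six functions in \eqref{eq:six}. The first function ensures that the truncation at $N$ is never active. The second controls the steps with $v>2N$, at which $Y_i'>N$. The third controls the rounding errors. By Lemma~\ref{lem:occ} and Markov's inequality, for large $n$ and $x\in\Omega_n$,
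$$
\P(T_x>n)\le\P(T_x'>n)\le\P(T_{x+\eps}>n)+C\eps^{-1}\delta_N\gamma_n(x).
$$
We have $w_z(x)\le e^{2\sigma_1s}w_z(x+s)$ for $s>0$, and $\mathcal I_n(\gamma_n)$ is bounded. Integration gives
$$
\limsup_{n\to\infty}p_n\le A_N(z)\le e^{2\sigma_1\eps}\liminf_{n\to\infty}p_n+C\eps^{-1}\delta_N.
$$
Let $N\to\infty$ and then $\eps\to0$. It follows that $p_n$ converges to the finite limit $A(z)=\lim_NA_N(z)$. For $\sigma_1=\sigma_2$ this limit is proportional to $z_1z_2$.

To prove positivity, take the rule with $\D=\{0\}$ which absorbs only on leaving $K$. Then $T_x'=\tau_x$, and the $\A_i^v$ are non-negative numbers. All limits in Proposition~\ref{prop:strip} are positive, so $\mathcal I_n(\P(\tau_\cdot>n))\to A_0>0$. Suppose that $\tau_x>n$ and
$$
\sum_{k\le n}1\wedge\Delta_{i,k}(\un W(k-1)\vee N)<1,\qquad i=1,2.
$$
By induction, the dual chain started at $x+N+1$ then stays above $W+N$ up to time $n$. Applying Lemma~\ref{lem:occ} to $W$ and integrating as before, we obtain
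$$
A_0\le e^{2\sigma_1(N+1)}A(z)+C\delta_N.
$$
For large $N$ this shows that $A(z)>0$.

\subsection{Necessity of \eqref{eq:cubic}.}
Suppose that \eqref{eq:cubic} fails for the index $i$. Consider the rule with $\D=\{0\}$ which absorbs on leaving $K$ and, in addition, absorbs coordinate $i$ with conditional probability $1-e^{-\Delta_i(v)}$ whenever $v\le H$. For $j=1,2$ the number $\A_j^v=-\E W_j(\vartheta_j)$ is at most the mean undershoot below zero. So it is bounded above uniformly in $v$ and $H$. We claim that, along each coset,
\begin{equation}\label{eq:minus}
\A_i\to-\infty\quad\text{as }H\to\infty.
\end{equation}

Otherwise there is $C_0$ such that $\E[W_i(\vartheta_i)^+]\le C_0$ for arbitrarily large $H$ and suitable starting points $v>H$. Let $r\ge4C_0$ be large, with $4r\le H$. With probability at least $1/2$, the first entrance of $W_i$ into $(-\infty,3r]$ begins a stay of at least $cr^2$ steps in $(r,4r)$. This follows from the tightness of undershoots and Kolmogorov's inequality. With probability at least $3/4$ we have $W_i(\vartheta_i)\le r$. When both events occur, the stay precedes $\vartheta_i$. So the mean number of visits to $(r,4r)$ before $\vartheta_i$ is at least $cr^2/4$.

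The step following such a visit contributes at least
$$
\frac r2\Big(\E\big[1-e^{-\Delta_i(4r)}\big]-\P(|X|>r/2)\Big)
$$
to $\E[W_i(\vartheta_i)^+]$. Sum over $r=4^j$, use $\E|X|^3<\infty$, and let $H\to\infty$. We obtain $\sum_j4^{3j}\E[1\wedge\Delta_i(4^j)]<\infty$, which contradicts Lemma~\ref{lem:cond}(b). This proves \eqref{eq:minus}.

Now take a typical sequence $x$ and put $k=\lfloor n/2\rfloor$. On $\{\tau_x>k\}$ let
$$
\Gamma=\sum_{j\le k}\Delta_{i,j}(W_i(j-1)).
$$
For every $M>0$,
$$
\P(\tau_x>k,\Gamma\le M)\le e^M\E[e^{-\Gamma};\tau_x>k]\le e^M\P(T_x'>k).
$$
On $\{T_x>k,\Gamma>M\}$ the dual chain satisfies $Y_1(k)+Y_2(k)\le L-M$. Applying Lemma~\ref{lem:strip} after time $k$, with the widths $L$ and $L-M$, we get
$$
\P(T_x>n)\le Ce^M\P(T_x'>k)e^{-\omega^2(n-k)/2}
+C\gamma_k(x)\exp\Big\{-\frac{\pi^2(n-k)}{2(L-M)^2}\Big\}.
$$
Proposition~\ref{prop:strip} with $t=\sigma/2$ now gives
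$$
\limsup_{n\to\infty}\frac{\P(T_x>n)}{\gamma_n(x)}\le Ce^{M+\sigma\A_i/2}+Ce^{-\sigma M/2},
$$
where $C$ depends on neither $H$ nor $M$. Let $H\to\infty$ and then $M\to\infty$. The left hand side is therefore zero, and Lemma~\ref{lem:laplace} yields $p_n\to0$. This completes the proof of Theorem~\ref{thm:2}. \qed

\section{Proof of Proposition~\ref{prop:third}.}
By monotonicity it suffices to take $z=(1,1)$ and even $n$. For geometric laws $1/g_i(r)=1+1/(m_ir)$, so that
$$
\P(Z_i(n)>0|\mathbf\Pi)=\Big(\sum_{k=0}^ne^{-S_i(k)}\Big)^{-1}.
$$
We insert the identity $1/a=\int_\R e^{-x}\exp\{-ae^{-x}\}dx$ for both populations. With $(\cdot,\cdot)$ denoting the scalar product in $L^2(\R)$, this gives
$$
\P_z(E(n))=\int_\R e^{-L}(w,\mathcal K^nw)\,dL.
$$
Here $w(v)=\exp\{-(e^{-v}+e^{v-L})/2\}$, $\mathcal KF=wP(wF)$ and $PF(v)=\E F(v+X_1)$. The operators $P$ and $\mathcal K$ preserve positivity, and they are self-adjoint because $X_1$ is symmetric.

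Let $L$ be large and $\phi(v)=\sin(\pi v/L)\I\{0<v<L\}$. Then $w\ge\phi/e$ and $(\phi,\phi)=L/2$. Jensen's inequality for the spectral measure of $\mathcal K$ gives
$$
(w,\mathcal K^nw)\ge\frac L{2e^2}\Big(\frac2L(\phi,\mathcal K\phi)\Big)^n.
$$
Put $r=\min\{v,L-v\}$. On $(0,L)$ we have $1-w\le e^{-r}$, $\phi\le\pi r/L$ and $P\phi\le\pi(r+1)/L$. Hence
$$
(\phi,\mathcal K\phi)\ge(\phi,P\phi)-2((1-w)\phi,P\phi)\ge(\phi,P\phi)-CL^{-2}.
$$
Direct integration shows that $(\phi,P\phi)=\frac L2\E G(|X_1|/L)$, where $G(t)=(1-t)\cos\pi t+\pi^{-1}\sin\pi t$ for $t\le1$ and $G(t)=0$ for $t>1$. On $[0,1]$ we have $G'(t)\ge-\pi^2t(1-t)$. Together with $\pi^2>6$ this gives
$$
G(t)\ge1-\frac{\pi^2t^2}2+\frac{\pi^2}3t^2(t\wedge1),\qquad t\ge0.
$$
By assumption, $\E[X_1^2(|X_1|\wedge L)]\to\infty$. So, for every $M$ and all large $L$,
$$
\frac2L(\phi,\mathcal K\phi)\ge1-\frac{\pi^2}{2L^2}+\frac{\pi^2M}{L^3}.
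$$
Integrating over $|L-L_n|\le\sqrt{L_n}$ and using \eqref{eq:saddle}, we obtain $\liminf\P_z(E(n))/r_n\ge ce^M$ with $c$ independent of $M$. Since $M$ is arbitrary, the proposition follows. \qed

\end{document}
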